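\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\R}{\mathbb{R}}
\newcommand{\HH}{\mathcal{H}^1}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\MS}{\mathrm{MS}}
\newcommand{\SBV}{\mathrm{SBV}}
\newcommand{\len}{\mathrm{len}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\step}[1]{\par\smallskip\noindent$\vartriangleright$ \textbf{#1}}

\begin{document}

\title[Jumps and Cantor parts in brittle fracture]{Jumps and Cantor parts in quasistatic brittle fracture with a free crack path}
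\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In the Francfort--Marigo model of brittle fracture, the length of the crack is a nondecreasing function of time. In 2006 Dal Maso asked whether its set of jump times is small, and how regular it is away from that set. We show that neither smallness nor regularity holds, already in antiplane shear. No restriction is placed on the competing cracks.

In a homogeneous notched disc under $C^\infty$ loads, the jump times can accumulate at every point of any given Cantor set, even one of positive measure. Under proportional loading, the length can have a Cantor part if the toughness is $C^\infty$, and dense jumps if it is Lipschitz. These evolutions are the limits of the time-incremental scheme. They come from a stability theorem: for symmetric data close to the Bonnet--David crack-tip, a straight crack releases strictly more energy than any other crack of the same cost.
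\end{abstract}
\maketitle

\noindent\textbf{Keywords:} Brittle fracture, quasistatic evolution, regularity in time, Mumford--Shah functional, crack-tip.

\section{Introduction}
This paper is concerned with the regularity in time of crack growth in the model of \textsc{Francfort \& Marigo} \cite{FM98}. We work in antiplane shear. The body occupies a bounded Lipschitz domain $\Omega\subset\R^2$, and a scalar displacement $w$ is imposed on a part $\partial_D\Omega$ of its boundary. A \emph{crack} is any countably rectifiable set $\Gamma\subset\Omega\cup\partial_D\Omega$ of finite length. Equalities and inclusions between cracks are understood up to $\HH$-null sets.

For $u\in\SBV(\Omega)$, let $J_u^w$ be the union of the jump set $J_u$ and of the subset of $\partial_D\Omega$ where the traces of $u$ and $w$ differ. Given a continuous \emph{toughness} $\kappa>0$, the elastic energy, the cost of the crack and the total energy are
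\begin{equation}\label{energies}
\calW(w,\Gamma):=\min_{J_u^w\subset\Gamma}\int_\Omega|\nabla u|^2\dd x,\qquad
\calK(\Gamma):=\int_\Gamma\kappa\dd\HH,\qquad \calE:=\calW+\calK .
\end{equation}
A \emph{quasistatic evolution} driven by $w\in C^1([0,T];H^1(\Omega))$ is an increasing family of cracks $\Gamma(t)$ satisfying, for every $t\in[0,T]$,
\begin{itemize}
\item[-] the global stability condition
\begin{equation}\label{S}\tag{S}
\calE(w(t),\Gamma(t))\le\calE(w(t),\Gamma)\quad\text{for every crack }\Gamma\supset\Gamma(t);
\end{equation}
\item[-] the energy balance, in which $u(s)$ is a minimizer for $\calW(w(s),\Gamma(s))$,
\begin{equation}\label{E}\tag{E}
\calE(w(t),\Gamma(t))=\calE(w(0),\Gamma(0))+2\int_0^t\!\!\int_\Omega\nabla u(s)\cdot\nabla\dot w(s)\dd x\dd s .
\end{equation}
\end{itemize}
Such evolutions were constructed in \cite{DT02,FL03,DFT05} as limits of the time-incremental scheme
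\begin{equation}\label{IM}\tag{IM}
\Gamma_i\in\mathrm{Argmin}\{\calE(w(t_i),\Gamma):\ \Gamma\supset\Gamma_{i-1}\},\qquad 0=t_0<t_1<\dots<t_N=T .
\end{equation}

\subsection{The question of regularity in time}
By \eqref{E} the total energy is absolutely continuous in time. Hence $\calW$ and $\calK$ have the same singularities along an evolution, and by monotonicity they jump at most countably many times. In \cite[end of Sec.~1]{DM06}, \textsc{Dal Maso} stated two open problems: the smallness of the set of discontinuity times of these functions, and their regularity outside that set. One might hope that regular data produce finitely many jumps, with absolutely continuous growth in between. Three lines of work bear on the question.
\begin{enumerate}
\item \emph{Free crack path.} Planar cracks are essentially closed \cite{BG14}. In the absence of strong singularities, a crack with a bounded number of components can only start by a jump \cite{CGP08}. We know of no result on the two problems above.
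\item \emph{Prescribed crack path.} Here the unknown is a single number, and the evolutions are well understood \cite{NO08,KMZ08,RS13}. \textsc{Mach} \cite{Mac12} proved that every increasing left-continuous function solves some scalar rate-independent system with a smooth energy, and gave conditions excluding Cantor parts and infinitely many jumps. Scalar examples do not settle the question, because \eqref{S} compares $\Gamma(t)$ with all curved, branched and disconnected extensions. One needs a path that is optimal among all of these.
\item \emph{Optimal cracks with a tip.} \textsc{Bonnet \& David} \cite{BD01} proved that the crack-tip is a global Mumford--Shah minimizer; see also \cite{DDF26}. This concerns one boundary datum and constant toughness. Translating the datum does move the tip, but the motion is then as regular as the load. The second-order minimality criteria of \cite{CMM08,BM15} apply to cracks without tips. The recent proof of the interior Mumford--Shah conjecture \cite{Ope26} describes the local structure of minimizers; we do not use it.
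\end{enumerate}

\subsection{Our results}
We answer both questions in the negative. The specimen is a disc with a thin V-notch, and the initial crack is a segment issuing from the root of the notch.

\textbf{Theorem \ref{thm:prop}} deals with proportional loading. We show that any function whose inverse is Lipschitz is, up to affine rescaling, the crack length for a suitable Lipschitz toughness. In particular the jump times can be dense, and the Cantor part is arbitrary. A nontrivial Cantor part occurs even with a toughness of class $C^\infty$.

\textbf{Theorem \ref{thm:hom}} deals with a homogeneous isotropic material, $\kappa\equiv1$. Given a compact set of times, we find $C^\infty$ loads under which the crack jumps exactly once in each of its gaps. The closure of the set of jump times can therefore have almost full measure.

In both cases the whole scheme \eqref{IM} converges to the evolution we describe, whatever partitions and minimizers are chosen. We do not claim uniqueness among all solutions of \eqref{S}--\eqref{E}. Nor do we decide whether Cantor parts or dense jumps can occur when $\kappa\equiv1$.

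Both results rest on \textbf{Theorem \ref{thm:straight}}: for symmetric data close to the crack-tip, the straight crack is the unique best one of its cost. The energy need not be convex along the straight path, since this is what produces the jumps. So a given straight crack need not minimize it. We restore minimality by adding a term that is quadratic in the cost of the crack. This is a viscous correction in the sense of \textsc{Minotti \& Savar\'e} \cite{MS18}. As in \cite[Sec.~3]{Ros19}, it is of higher order for small variations; here this keeps the regularity theory available. We prove that the corrected minimizers are almost straight arcs, and then that they are straight. Passing through penalized minimizers in this way is the selection principle of \cite{CL12}, applied to the Mumford--Shah functional in \cite{BM15}.

\medskip\noindent\textbf{Plan of the paper.}
Section \ref{s:2} introduces the specimen and recalls the regularity theory we need. Section \ref{s:3} proves that optimal cracks are straight. Sections \ref{s:4} and \ref{s:5} contain the two constructions. The regularity of the corrected minimizers is proved in Section \ref{s:6}.

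\begin{notation}
We identify $\R^2$ with $\mathbb C$, write $B$ for the open unit disc, and set $S_\ell:=[-1,\ell]\subset\R$. Two closed sets are \emph{$\delta$-close in $B_r(x)$} if every point of either set that lies in $B_r(x)$ is within $\delta r$ of the other set. The letter $C$ denotes positive constants that may change from line to line. For $\SBV$ functions and Ambrosio's compactness theorem we refer to \cite{AFP00}.
\end{notation}

\section{Setup, straight cracks, and tools from regularity theory}\label{s:2}

\subsection{The specimen and its conformal model}
For small $\eps>0$ we take
\[
\Omega_\eps:=\{re^{i\theta}:\ 0<r<1,\ |\theta|<(1-\eps)\pi\},
\]
and $\partial_D\Omega_\eps$ is the circular part of its boundary. The map $f(z):=z^{1-\eps}$ is conformal from $B\setminus S_0$ onto $\Omega_\eps$. For $j\ge0$ we set
\[
v_j(z):=\sqrt{2/\pi}\;\mathrm{Im}\,z^{j+1/2}\quad(z\notin(-\infty,0]),\qquad w_j:=v_j\circ f^{-1}.
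\]
The function $v_0$ is the \emph{crack-tip}. Our loads are combinations of $w_0$ and $w_1$, which belong to $H^1(\Omega_\eps)$ and are analytic on $\partial_D\Omega_\eps$.

\begin{definition}\label{def:select}
Let $L:[0,T]\to(0,1)$ be nondecreasing and left-continuous. We say that \emph{the scheme selects $L$} if the following two properties hold.
\begin{enumerate}
\item The family of segments $[0,L(t)]$ is a quasistatic evolution.
\item All solutions of \eqref{IM} starting from $[0,L(0)]$ consist of segments $[0,L_i]$. As the fineness of the partition tends to zero, their piecewise constant interpolants converge to $L(t)$ at every continuity point $t\in(0,T)$ of $L$.
\end{enumerate}
\end{definition}

The \emph{disc model} is \eqref{energies} with $\Omega=B$, $\partial_D\Omega=\partial B$, a radial toughness $k(|z|)$, and a datum $w=\alpha v_0+\beta v_1$. A crack $\Gamma$ in $\Omega_\eps$ corresponds to the crack $S_0\cup f^{-1}(\Gamma)$ in the disc, and the two have the same elastic energy. If $\kappa$ is radial, the cost of $\Gamma$ is the integral of $(1-\eps)|z|^{-\eps}\kappa(|z|^{1-\eps})$ over $f^{-1}(\Gamma)$. We shall use the truncated weight
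\begin{equation}\label{weight}
k(r):=(1-\eps)\max\{r,\eps/2\}^{-\eps}\,\kappa(r^{1-\eps}).
\end{equation}
Let $\ell_0\ge\eps/2$. The truncation can only lower the cost of an extension of $S_{\ell_0}$, and it does not change the cost of a straight extension. Hence, if all optimal extensions for $k$ are straight, they correspond exactly to the optimal extensions in $\Omega_\eps$.

\subsection{Straight cracks}
In the disc model, let $u_\ell$ be the displacement for the crack $S_\ell$. We set $W(\ell):=\calW(w,S_\ell)$, and $G(\ell):=-W'(\ell)$ is the energy release rate.

\begin{lemma}\label{l:straight}
Let $|\ell|\le1/4$. The function $u_\ell$ is odd in $x_2$, and
\begin{equation}\label{close}
|\nabla u_\ell(z)-\nabla v_0(z-\ell)|\le C\big(|\ell|+|\alpha-1|+|\beta|\big)|z-\ell|^{-1/2}\quad\text{in }B_{1/2}(\ell).
\end{equation}
Moreover $W$ is analytic, $W(0)=\alpha^2+3\beta^2$, and $G=(\alpha g_0+\beta g_1)^2$, where $g_0,g_1$ are analytic and
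\begin{equation}\label{g}
g_0(\ell)=1-\tfrac12\ell+O(\ell^2),\qquad g_1(\ell)=\tfrac32\ell+O(\ell^2).
\end{equation}
\end{lemma}
\begin{proof}
The map $\mathsf m(z)=(z-\ell)/(1-\ell z)$ sends $B\setminus S_\ell$ onto $B\setminus S_0$. The function $\varphi\mapsto w(\mathsf m^{-1}(e^{i\varphi}))$ on $(-\pi,\pi)$ extends to an odd, $2\pi$-antiperiodic function, jointly analytic in $(\varphi,\ell)$. Expanding it in the functions $\sin((j+\frac12)\varphi)$ gives
\[
u_\ell=\sum_{j\ge0}c_j(\ell)\,v_j\circ\mathsf m,\qquad W(\ell)=\sum_{j\ge0}(2j+1)c_j(\ell)^2 .
\]
The $c_j$ are analytic, decay exponentially, and equal $\alpha,\beta,0,\dots$ at $\ell=0$. This proves \eqref{close} and the claims on $W$.

By Irwin's formula \cite{Gri92,NO08}, $G(\ell)$ is the square of the coefficient of $v_0(z-\ell)$ in $u_\ell$, that is, $G=c_0^2/(1-\ell^2)$. Finally, $\arg\mathsf m^{-1}(e^{i\varphi})=\varphi-2\ell\sin\varphi+O(\ell^2)$ yields $c_0=\alpha(1-\frac\ell2)+\frac32\beta\ell+O(\ell^2)$.
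\end{proof}

\subsection{Almost minimizers of the Mumford--Shah functional}
Let $\MS(u,U):=\int_U|\nabla u|^2\dd x+\HH(J_u\cap U)$. A bounded function $u\in\SBV_{\rm loc}(U)$ is a \emph{$\Lambda$-almost minimizer} in $U$ if
\[
\MS(u,B_r(x))\le\MS(v,B_r(x))+\Lambda r^{3/2}\quad\text{whenever }\{v\ne u\}\Subset B_r(x)\Subset U.
\]
We write $K_u$ for the support of $\HH\llcorner J_u$. We use the following known results, in which $c_*>0$ is universal. Global minimizers are meant in the sense of \textsc{Bonnet} \cite{Bon96}; minimizers in every ball are a special case.
\begin{itemize}
\item[(R1)] \emph{Density bound} \cite{DCL89}, \cite[\S20]{Dav05}. If $x\in K_u$, $B_r(x)\subset U$ and $\Lambda r^{1/2}\le c_*$, then $\HH(J_u\cap B_r(x))\ge c_*r$. In particular $\HH(K_u\setminus J_u)=0$.
\item[(R2)] \emph{Flatness theorem} \cite{AFP97}, \cite[\S51]{Dav05}. For every $\eta>0$ there is $\delta>0$ with the following property. Let $x\in K_u$, $B_r(x)\subset U$, $\Lambda r^{1/2}\le\delta$ and $\int_{B_r(x)}|\nabla u|^2\le\delta r$. If $K_u\cap B_r(x)$ lies within $\delta r$ of a line, then in $B_{c_*r}(x)$ the set $K_u$ is a $C^1$ graph over that line, with slope at most $\eta$.
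\item[(R3)] \emph{Compactness} \cite{Bon96}, \cite[\S\S37, 38, 54]{Dav05}. Let $u_n$ be $\Lambda_n$-almost minimizers in $B_{R_n}(0)$, with $\Lambda_n\to0$ and $R_n\to\infty$. Along a subsequence, $K_{u_n}\to K$ locally in the Hausdorff distance and $\nabla u_n\to\nabla v$ in $L^2_{\rm loc}$, where $(v,K)$ is a reduced global minimizer.
\item[(R4)] \emph{The Bonnet--David theorems} \cite{BD01}; see also \cite[Sec.~1.4]{DF25}. The crack-tip $v_0$ minimizes $\MS$ in every ball; the strong and $\SBV$ formulations are equivalent by \cite{DCL89}. Let $(v,K)$ be a reduced global minimizer such that all components of $K$ but one lie in a bounded set. Then either $\nabla v=0$ and $K$ is empty, a line or a triple junction, or $K$ is a half-line and $v=\pm v_0+\text{const}$ after a rigid motion.
\end{itemize}

\begin{lemma}\label{l:flat}
For every $\eta>0$ there is $\delta>0$ such that the following holds. Let $u$ be a $\Lambda$-almost minimizer in $B_r(x)$ with $\Lambda r^{1/2}\le\delta$, and let $K_u$ be $\delta$-close in $B_r(x)$ to a line through $x$. Then in $B_{r/2}(x)$ the set $K_u$ is a $C^1$ graph over that line, with slope at most $\eta$.
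\end{lemma}
\begin{proof}
We may take $r=1$. Let $y\in K_u\cap B_{3/4}(x)$ and $\rho=\sqrt\delta$. As $\delta\to0$, the singular sets of the functions $\rho^{-1/2}u(y+\rho\,\cdot)$ converge to a line. By (R3) and (R4), $\rho^{-1}\int_{B_\rho(y)}|\nabla u|^2\to0$, uniformly in $u$ and $y$. So (R2) applies in each $B_\rho(y)$. The local graphs form a single one, because $K_u$ lies in a strip of width $2\delta\ll c_*\rho$.
\end{proof}

\begin{lemma}\label{l:conv}
Let $w_n=\alpha_nv_0+\beta_nv_1$ with $(\alpha_n,\beta_n)\to(1,0)$. Let $u_n\in\SBV(B)$ be uniformly bounded, and let $\Gamma_n\supset J^{w_n}_{u_n}$ be cracks with
$\limsup_n\big(\int_B|\nabla u_n|^2+\HH(\Gamma_n)\big)\le2$.
Then $u_n\to v_0$ and $\nabla u_n\to\nabla v_0$ in $L^2(B)$, and $\HH\llcorner\Gamma_n\rightharpoonup^*\HH\llcorner S_0$ as measures on $\overline B$.
\end{lemma}
\begin{proof}
Extend $u_n$ by $w_n$ outside $B$, and note that $\MS(v_0,B)=2$. By Ambrosio's theorem, any limit $u$ equals $v_0$ outside $B$ and satisfies $\MS(u,B_2(0))\le\MS(v_0,B_2(0))$. By (R4), $u$ is a minimizer in every ball, and therefore $u=v_0$. The two terms of $\MS$ are separately lower semicontinuous on open sets, and their sum converges. This gives the remaining assertions.
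\end{proof}

\section{When optimal cracks are straight}\label{s:3}
Until Corollary \ref{cor:red} we work in the disc model. We call $(k,\alpha,\beta)$ \emph{$(M,\delta)$-admissible} if $k:[0,1]\to\R$ is Lipschitz and
\begin{equation}\label{adm}
|k-1|\le\delta,\qquad|\alpha-1|+|\beta|\le\delta,\qquad|k'|\le M,\qquad\int_0^1\frac{|k'(r)|}{r}\dd r\le M .
\end{equation}
No smallness is required of $k'$. This leaves room for $G/k$ to be non-monotone.

\begin{theorem}\label{thm:straight}
For every $M\ge1$ there is $\delta_*\in(0,1/4)$ with the following property. Let $(k,\alpha,\beta)$ be $(M,\delta_*)$-admissible and let $\ell\in[0,\delta_*]$. Then every crack $\Gamma\supset S_0$ with $\calK(\Gamma)=\calK(S_\ell)$ and $\Gamma\ne S_\ell$ satisfies $\calW(w,\Gamma)>W(\ell)$.
\end{theorem}

The proof is given in Sec.~\ref{ss:3.2}. We first draw the consequences for the evolution.

\begin{corollary}\label{cor:min}
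For $M\ge1$ and $\ell_*\in(0,\delta_*]$ there is $\delta\in(0,\ell_*)$ such that the following holds. Let $(k,\alpha,\beta)$ be $(M,\delta)$-admissible, $\omega\in[0,1]$ and $\ell_0\in[0,\delta]$. Then the minimizers of $\calE(\omega w,\cdot)$ among the cracks containing $S_{\ell_0}$ are exactly the segments $S_\ell$ for which $\ell$ minimizes $\omega^2W(\ell)+\int_0^\ell k$ on $[\ell_0,\ell_*]$.
\end{corollary}
\begin{proof}
The case $\omega=0$ is trivial. For $\omega>0$, Theorem \ref{thm:straight} disposes of the cracks with $\calK(\Gamma)\le\calK(S_{\ell_*})$. We claim that, for small $\delta$, all the others satisfy
\[
W(\ell_0)-\calW(w,\Gamma)<\calK(\Gamma)-\calK(S_{\ell_0}).
\]
If this failed along a sequence $\delta\to0$, Lemma \ref{l:conv} would give $\HH(\Gamma)\to1$, whereas $\liminf\HH(\Gamma)\ge1+\ell_*$. The left-hand side is nonnegative, so the inequality persists when it is multiplied by $\omega^2$. Hence such a crack has more energy than $S_{\ell_0}$.
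\end{proof}

\begin{corollary}\label{cor:red}
Let $M,\ell_*,\delta$ be as in Corollary \ref{cor:min}. In $\Omega_\eps$, consider a radial toughness and a $C^1$ load $\omega(t)(\alpha(t)w_0+\beta(t)w_1)$. Assume that $\omega(t)\in[0,1]$ and that $(k,\alpha(t),\beta(t))$ is $(M,\delta)$-admissible for all $t$, with $k$ from \eqref{weight}. Let $e(t,\ell)$ be the total energy of $S_\ell$ at time $t$ in the disc model. Assume that $\ell_0\ge\eps/2$ minimizes $e(0,\cdot)$ on $[\ell_0,\ell_*]$, and that the solutions of
\begin{equation}\label{red}
\ell_i\in\mathrm{Argmin}\{e(t_i,\ell):\ \ell_{i-1}\le\ell\le\ell_*\}
\end{equation}
never exceed $\delta$. Then the solutions of \eqref{IM} starting from $[0,f(\ell_0)]$ are the segments $[0,f(\ell_i)]$.

As the fineness tends to zero, a subsequence of the interpolants converges pointwise. Every limit $\ell(t)$ minimizes $e(t,\cdot)$ on $[\ell(t),\ell_*]$. Both $\ell$ and its left-continuous version define quasistatic evolutions $[0,f(\ell(t))]$.
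\end{corollary}
\begin{proof}
The first assertion follows from Corollary \ref{cor:min} and the observation after \eqref{weight}. The rest is the standard argument for a scalar system \cite[Sec.~2.1]{MR15}. Helly's theorem gives the limit. Minimality passes to the limit by testing \eqref{red} with $\max\{\ell',\ell_i\}$, and by Corollary \ref{cor:min} it implies \eqref{S}. Summing $e(t_i,\ell_i)\le e(t_i,\ell_{i-1})$ gives one inequality in \eqref{E}. Summing $e(s,\ell(s))\le e(s,\ell(t))$ over the intervals $[s,t]$ of a fine partition gives the other. Both properties are preserved by left limits.
\end{proof}

\subsection{Almost straight cracks}\label{ss:3.1}
We call a crack $\Gamma$ an \emph{$\eta$-spiral about $p=p_1+ip_2$} if
\[
\Gamma=\{p\}\cup\{p-re^{ia(r)}:\ 0<r\le|p+1|\},
\]
where $a$ is locally Lipschitz and $|ra'(r)|\le\eta$. The next lemma says that bending a crack costs more than it releases. Coordinates that untwist the spiral were used for the regularity of crack-tips in \cite{DFG21}, following Andersson and Mikayelyan. Here we combine them with an explicit test stress.

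\begin{lemma}\label{l:bend}
There is $\eta_0\in(0,1/16)$ such that the following holds. Let $r_0,\delta\le\eta_0$, let $(k,\alpha,\beta)$ be $(M,\delta)$-admissible, and let $|p|\le r_0/2$. Let $\Gamma=S_{-r_0}\cup\gamma$ be an $\eta_0$-spiral about $p$, where $\gamma$ is its arc from $-r_0$ to $p$. Set $X:=\HH(\gamma)-(p_1+r_0)\ge0$. Then
\begin{align}
\calW(w,\Gamma)&\ge W(p_1)-\tfrac9{10}X,\label{bendW}\\
\calK(\Gamma)&\ge\calK(S_{p_1})+(1-3\delta-10Mr_0)X.\label{bendK}
\end{align}
\end{lemma}
\begin{proof}
Let $h:=\max_\gamma|x_2|$. By the triangle inequality, $\HH(\gamma)^2\ge(p_1+r_0)^2+h^2$. Since $\HH(\gamma)\le2r_0$, we obtain
\begin{equation}\label{height}
p_2^2\le h^2\le5r_0X .
\end{equation}

\step{Step 1 (the cost).} Let $g(t):=\max_{|y|\le h}|k(\sqrt{t^2+y^2})-k(|t|)|$, so that $g\le2\delta$. For given $r$, the set of $t\ge0$ with $t\le r\le\sqrt{t^2+h^2}$ has measure at most $h^2/r$. Hence \eqref{adm} gives $\int g\le2Mh^2$.

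On $\gamma$ we have $k(|x|)\ge\hat k(x_1):=k(|x_1|)-g(x_1)\ge1-3\delta$. Splitting the arclength as $\dd s=\dd x_1+(\dd s-\dd x_1)$, we find
\[
\int_\gamma k\dd s\ge\int_{-r_0}^{p_1}\hat k(t)\dd t+(1-3\delta)X .
\]
Together with \eqref{height}, this is \eqref{bendK}.

\step{Step 2 (straightening).} Put $\ell:=p_1$ and use polar coordinates $(r,\theta)$ about $\ell$. We may assume that $a(r)=\arcsin(p_2/r)$ for $r\ge2r_0$. Fix a smooth cut-off $\zeta$, equal to $1$ near $[0,1/4]$ and to $0$ near $[1/2,\infty)$. For $r\ge1/4$, redefine $a(r):=\arcsin(p_2\zeta(r)/r)$. Set $b:=ra'$ and
\[
\Phi(\ell+re^{i\theta}):=\ell+ip_2\zeta(r)+re^{i(\theta+a(r))} .
\]
For small $\eta_0$, the map $\Phi$ is a bi-Lipschitz homeomorphism of $B$. It is the identity for $r\ge1/2$, and it maps $S_\ell$ onto $\Gamma$.

The length of $\Gamma\cap B_{1/4}(p)$ equals both $\int_0^{1/4}\sqrt{1+b^2}\dd r$ and $X+(1/16-p_2^2)^{1/2}$. Also $|a|+|b|\le C|p_2|$ on $[1/4,1/2]$. By \eqref{height},
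\begin{equation}\label{NX}
N:=\int_0^{1/2}b^2\dd r\le(2+C\eta_0)X .
\end{equation}
Integration by parts gives $\int a^2\dd r=-2\int ab\dd r$, and therefore $\int a^2\dd r\le4N$.

\step{Step 3 (duality).} Let $c:=\sqrt{2/\pi}$ and $\phi:=\frac c{3\pi}\sqrt r\,a(r)\sin\theta$, so that $\phi\in H^1_0(B\setminus S_\ell)$. Let $\xi$ be the field with polar components
\[
\xi_r=\tfrac1r\partial_\theta\phi=\tfrac c{3\pi}r^{-1/2}a\cos\theta,\qquad
\xi_\theta=-\partial_r\phi=-\tfrac c{3\pi}r^{-1/2}\big(\tfrac a2+b\big)\sin\theta .
\]
It is orthogonal to the gradient of every function in $H^1(B\setminus S_\ell)$. Set $\sigma:=\nabla u_\ell+\xi$.

Let $u$ be the displacement for $\Gamma$. Then $u\circ\Phi\in H^1(B\setminus S_\ell)$ has boundary values $w$, so $\int\sigma\cdot\nabla(u\circ\Phi)=W(\ell)$. A change of variables and Young's inequality give
\begin{equation}\label{dual}
\calW(w,\Gamma)\ge2W(\ell)-\int_B\frac{|\nabla\Phi\,\sigma|^2}{\det\nabla\Phi}\dd x
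=W(\ell)-\int_B|\xi|^2\dd x-\int_BQ(\sigma)\dd x ,
\end{equation}
where $Q(\sigma):=|\nabla\Phi\,\sigma|^2/\det\nabla\Phi-|\sigma|^2$. By Step 2,
\[
\int_B|\xi|^2\dd x=\frac{c^2}{9\pi}\int\big(\tfrac34a^2+b^2\big)\dd r\le\frac{4c^2}{9\pi}N .
\]

On the annulus $1/4<r<1/2$, the map $\Phi$ depends smoothly on $p_2$. Changing the sign of $p_2$ conjugates it by the reflection in the real axis. So the integral of $Q(\nabla u_\ell)$ over the annulus is an even function of $p_2$, and it is $O(p_2^2)$. On the annulus both $\xi$ and the coefficients of $Q$ are $O(|p_2|)$. Hence the integral of $Q(\sigma)$ there is $O(p_2^2)$ as well.

For $r<1/4$ we have $Q(\sigma)=2b\sigma_r\sigma_\theta+b^2\sigma_r^2$. The part of $2b\sigma_r\sigma_\theta$ that is quadratic in $\nabla u_\ell$ is odd in $\theta$, so it integrates to zero. In the remaining terms we use \eqref{close} to replace $\nabla u_\ell$ by the field
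\[
(\sigma^0_r,\sigma^0_\theta)=\tfrac c2r^{-1/2}\big(\sin\tfrac\theta2,\cos\tfrac\theta2\big).
\]
We also discard the terms of degree at least three in $(b,\xi)$. Since $|b|\le\eta_0$ and $\int(b^2|\sigma^0|^2+|\xi|^2)\dd x\le CN$, the total error is at most $C\eta_0N$.

Now $\int_{-\pi}^\pi\sin\frac\theta2\sin\theta\dd\theta=\frac83$ and $\int_{-\pi}^\pi\cos\frac\theta2\cos\theta\dd\theta=\frac43$. It follows that
\[
\int b^2(\sigma_r^0)^2\dd x=\frac N2,\qquad
2\int b\,(\sigma^0_r\xi_\theta+\sigma^0_\theta\xi_r)\dd x=-\frac{8c^2}{9\pi}N .
\]
These two integrals are taken over $r<1/2$, which adds another error $O(p_2^2)$. Altogether, by \eqref{dual}, \eqref{NX} and \eqref{height},
\[
W(\ell)-\calW(w,\Gamma)\le\Big(\frac12-\frac8{9\pi^2}+C\eta_0\Big)N+Cp_2^2\le\Big(1-\frac{16}{9\pi^2}+C\eta_0\Big)X .
\]
Since $16/(9\pi^2)>0.18$, this proves \eqref{bendW} for small $\eta_0$.
\end{proof}

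\subsection{Proof of Theorem \ref{thm:straight}}\label{ss:3.2}
Suppose that the statement fails. Then there are $(M,1/n)$-admissible data $(k_n,\alpha_n,\beta_n)$, numbers $\ell_n\in[0,1/n]$ and cracks $\hat\Gamma_n\supset S_0$ with
\[
\hat\Gamma_n\ne S_{\ell_n},\qquad\calK_n(\hat\Gamma_n)=\calK_n(S_{\ell_n})=:y_n,\qquad\calW(w_n,\hat\Gamma_n)\le W_n(\ell_n).
\]
Here $w_n=\alpha_nv_0+\beta_nv_1$, and the index $n$ refers to the $n$-th set of data. We always take $n$ large.

\step{Step 1 (the corrected functional).} Choose $\mu$, depending only on $M$, larger than the Lipschitz constants of the functions $\ell\mapsto G_n(\ell)/k_n(|\ell|)$ on $[-1/4,1/4]$. Fix
\[
r_0:=\min\Big\{\eta_0,\frac1{10\mu},\frac1{400M}\Big\},\qquad H:=S_{-r_0},\qquad\nu_n:=\frac{G_n(\ell_n)}{k_n(\ell_n)} .
\]
Note that $\nu_n\to1$. For $u\in\SBV(B)$ we define
\[
\calF_n(u):=\int_B|\nabla u|^2\dd x+\Psi_n\big(\calK_n(J_u^{w_n}\cup H)\big),\qquad
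\Psi_n(y):=\nu_n(y-y_n)+\mu(y-y_n)^2 .
\]
By the choice of $r_0$, we have $\Psi_n'\ge1/2$ on $[\calK_n(H),\infty)$.

Along straight cracks the corresponding function is $F_n(\ell):=W_n(\ell)+\Psi_n(\calK_n(S_\ell))$. Its derivative is
\[
F_n'(\ell)=k_n(|\ell|)\Big(\nu_n-\frac{G_n(\ell)}{k_n(|\ell|)}+2\mu\big(\calK_n(S_\ell)-y_n\big)\Big),
\]
which has the sign of $\ell-\ell_n$ by the choice of $\mu$. So $\ell_n$ is the only minimum point of $F_n$ on $[-r_0,1/4]$, and $F_n(\ell_n)=W_n(\ell_n)$.

\step{Step 2 (its minimizers).} Let $\hat u_n$ be a displacement for $\hat\Gamma_n$ bounded by $\sup_{\partial B}|w_n|$. Since $\Psi_n$ is increasing, $\calF_n(\hat u_n)\le W_n(\ell_n)$. By truncation and Ambrosio's theorem, $\calF_n$ has a minimizer $u_n$ with the same bound. We take $u_n=\hat u_n$ whenever $\hat u_n$ is a minimizer.

Put $\Gamma_n:=J_{u_n}^{w_n}\cup H$. We have $\calF_n(u_n)\le W_n(\ell_n)\to1$ and $\Psi_n(y)\ge\nu_n(y-y_n)$. So Lemma \ref{l:conv} applies to $(u_n,\Gamma_n)$. The following result is proved in Section \ref{s:6}.

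\begin{proposition}\label{p:reg}
For large $n$, the crack $\Gamma_n$ is an $\eta_0$-spiral about a point $p_n$, and $p_n\to0$.
\end{proposition}

\step{Step 3 (conclusion).} We apply Lemma \ref{l:bend} to $\Gamma_n$. Let $X_n$ be its excess length and $\ell_n':=\mathrm{Re}\,p_n$. The factor in \eqref{bendK} is at least $0.95$. Also $\Psi_n'\to1$ uniformly between $\calK_n(S_{\ell_n'})$ and $\calK_n(\Gamma_n)$, because both numbers tend to $1$. Therefore
\[
F_n(\ell_n)\ge\calF_n(u_n)\ge F_n(\ell_n')+\tfrac1{40}X_n .
\]
By Step 1, $\ell_n'=\ell_n$ and $X_n=0$. Thus $\Gamma_n=S_{\ell_n}$ and $\min\calF_n=W_n(\ell_n)$.

In particular $\hat u_n$ is a minimizer, so $u_n=\hat u_n$ and $S_{\ell_n}=\Gamma_n\subset\hat\Gamma_n$. These two cracks have the same cost, hence they coincide. This is a contradiction. \qed

\section{Arbitrary singular parts under proportional loading}\label{s:4}
Let $\tau:\R\to\R$ be nondecreasing and Lipschitz, with $\tau(y)=y$ for $y\notin(0,1)$. Its left-continuous inverse is $\lambda(s):=\min\{y:\tau(y)=s\}$.

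\begin{theorem}\label{thm:prop}
For every sufficiently small $\eps$ there is a radial Lipschitz toughness $\kappa$ on $\Omega_\eps$ such that, under the load $w(t)=t\,w_0$, $t\in[0,1+\eps]$, the scheme selects the function
\[
L(t)=4\eps\quad\text{for }t\le1,\qquad L(1+\eps s)=\eps\,(4+\lambda(s))\quad\text{for }s\in[0,1].
\]
The toughness is constant outside the annulus $3\eps<|x|<6\eps$, and $\sup|\kappa-1|\to0$ as $\eps\to0$. If $\tau$ is of class $C^\infty$, then so is $\kappa$.
\end{theorem}

\begin{corollary}\label{cor:prop}
Under proportional loading:
\begin{enumerate}
\item With Lipschitz toughness, the singular part of $\lambda'$ can be a positive multiple of any finite positive singular measure on $(0,1)$. In particular, the jump times can be dense in $[1,1+\eps]$.
\item With $C^\infty$ toughness, the crack length can be continuous without being absolutely continuous.
\end{enumerate}
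\end{corollary}
\begin{proof}
For (1), given the measure $\nu$, take $\lambda(s)=\big(s+\nu((0,s))\big)/\big(1+\nu((0,1))\big)$. Its inverse is Lipschitz. For (2), take a smooth $\tau$ whose derivative vanishes exactly on a Cantor set $Y\subset(0,1)$ of positive measure. Then $\lambda$ is continuous, and it maps the null set $\tau(Y)$ onto $Y$.
\end{proof}

\begin{remark}
If $\tau\in C^1$, then $\lambda$ is of class $C^1$ outside the closed null set of critical values of $\tau$. Within this family, dense jumps therefore require a toughness that is not $C^1$.
\end{remark}

\begin{remark}
By slicing, $[0,L(t)]\times(0,1)^{d-2}$ is a quasistatic evolution in $\Omega_\eps\times(0,1)^{d-2}$, for data independent of the new variables. The same holds for Theorem \ref{thm:hom}. So the failure of regularity occurs in every dimension $d\ge2$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:prop}}
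In $\Omega_\eps$, the energy release rate of $[0,L]$ under the load $w_0$ is
\[
R(L)=\frac{g_0(\ell)^2}{f'(\ell)},\qquad L=f(\ell),\qquad\text{so that}\qquad
\frac{\mathrm d}{\mathrm d\ell}\log R=\frac{2g_0'}{g_0}+\frac\eps\ell .
\]
On $[3\eps,6\eps]$ we have $R=1+o(1)$ and $|R'|\le C$ as $\eps\to0$. Fix a smooth $\zeta:\R\to[0,1]$, supported in $(3,6)$ and equal to $1$ on $[4,5]$. Put $\kappa_0:=R(4\eps)(1+2\eps)^2$ and
\[
\kappa(L):=\kappa_0+\zeta(L/\eps)\Big(R(L)\big[1+\eps\,\tau(L/\eps-4)\big]^2-\kappa_0\Big).
\]
The large bracket is $O(\eps)$ on $[3\eps,6\eps]$, so $|\kappa'|\le C$. The weight \eqref{weight} is constant on $[0,\eps/2]$ and satisfies $|k'(r)|\le C\eps/r$ elsewhere. Hence it obeys the last two bounds in \eqref{adm} with some $M$ depending only on $\tau$. Moreover $k\to1$ uniformly as $\eps\to0$.

By \eqref{g}, we can fix $\ell_*\le\delta_*$ such that $2g_0'/g_0\le-1/2$ on $[0,\ell_*]$. Then $R$ is decreasing on $[4\eps,f(\ell_*)]$ for small $\eps$. The critical load $\Theta:=\sqrt{\kappa/R}$ therefore satisfies
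\[
\Theta(L)=1+\eps\,\tau(L/\eps-4)\quad\text{on }[4\eps,5\eps],\qquad\Theta>1+\eps\quad\text{on }(5\eps,f(\ell_*)] .
\]
The derivative with respect to $L$ of the total energy at time $t$ is $R(L)(\Theta(L)^2-t^2)$. Start \eqref{red} from $f(\ell_0)=4\eps$. By induction, the tip stays there while $t_i<1$, and afterwards it satisfies $\Theta(f(\ell_i))=t_i$. In particular $f(\ell_i)\le5\eps$.

So Corollary \ref{cor:red} applies for small $\eps$. The relation $\Theta(f(\ell_i))=t_i$ shows that every limit of the scheme coincides with $L$ at the continuity points of $L$ in $(0,1+\eps)$. \qed

\section{Infinitely many jumps in a homogeneous body}\label{s:5}

\begin{theorem}\label{thm:hom}
Let $\kappa\equiv1$ and let $\eps$ be sufficiently small. Let $Z\subset[0,1]$ be a compact set containing $0$ and $1$. Then there are $\alpha,\beta\in C^\infty([0,1])$ with the following property. Under the load $\alpha(t)w_0+\beta(t)w_1$, the scheme selects a function $L$ that has exactly one jump in each component of $[0,1]\setminus Z$, and no other jump.
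\end{theorem}

If $Z$ is a Cantor set, each of its points is a limit of jump times. Its measure can be arbitrarily close to $1$.

The mechanism is the following. The notch makes the energy release rate increase with the crack length at first, and the Dirichlet boundary makes it decrease later. A tip located behind the maximum can only advance by a jump. The second mode of the load lets us move the maximum ahead of the tip again and again.

\subsection{Proof of Theorem \ref{thm:hom}}
For $\kappa\equiv1$ and small $\eps$, the weight \eqref{weight} obeys the last two bounds in \eqref{adm} with $M=3$. It tends to $1$ uniformly as $\eps\to0$.

\step{Step 1 (moving the maximum).} For the datum $v_0+\beta v_1$ and $\ell\ge\eps/2$ we have
\[
\frac{\mathrm d}{\mathrm d\ell}\log\frac Gk=\frac{\eps-h_\beta(\ell)}\ell,\qquad
h_\beta(\ell):=-2\ell\,\frac{g_0'+\beta g_1'}{g_0+\beta g_1}=(1-3\beta)\ell+O(\ell^2).
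\]
Fix $\ell_*\le\delta_*$ such that $h_\beta'>0$ on $[0,\ell_*]$ for all small $\beta$. Let $\delta$ be given by Corollary \ref{cor:min}, and fix $\eps\ll\delta$.

The equation $h_\beta(s)=\eps$ defines a smooth function $s(\beta)$. It satisfies $\ell_0:=s(0)=\eps+O(\eps^2)$ and $s'(0)>0$. We invert this function and normalize the amplitude of the datum. For small $d>0$, this gives data $w^s$, depending smoothly on $s\in[\ell_0,\ell_0+d]$, whose ratio $R_s:=G/k$ has these properties:
\begin{itemize}
\item[-] $R_s$ is strictly increasing on $[\eps/2,s]$ and strictly decreasing on $[s,\ell_*]$;
\item[-] $R_s(\ell)=1-c(s)(\ell-s)^2+O(|\ell-s|^3)$, with $c$ continuous and positive.
\end{itemize}
For small $\eps$ and $d$, the data $w^s$ are $(3,\delta/2)$-admissible and $\ell_0+d\le\delta$.

\step{Step 2 (the load).} Enumerate the components $I_1,I_2,\dots$ of $[0,1]\setminus Z$. Write $I_m<I_n$ if $I_m$ lies to the left of $I_n$. For each $n$, choose two smooth functions on $[0,1]$:
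\begin{itemize}
\item[-] $\sigma_n$ is nondecreasing, equal to $0$ before $I_n$, to $1/4$ on the middle third of $I_n$, and to $1$ after $I_n$;
\item[-] $\psi_n$ vanishes outside that middle third, increases strictly up to the value $1$ at the midpoint $t_n^*$, and then decreases.
\end{itemize}
Choose $d_n>0$ with $\sum d_n\le d$, $d_{n+1}\le d_n/8$ and $d_n(\|\sigma_n\|_{C^n}+\|\psi_n\|_{C^n})\le2^{-n}$. Set
\[
x_n:=\ell_0+\sum_{I_m<I_n}d_m,\qquad z_n:=x_n+\frac{d_n}4,\qquad y_n:=x_n+d_n,\qquad\phi_n:=\frac1{R_{z_n}(y_n)}-1 .
\]
Then $0<\phi_n\le Cd_n^2$. If $d$ is small, the expansion of $R_s$ gives
\begin{equation}\label{peak}
(1+\phi_n)R_{z_n}>1\quad\text{on }[x_n-d_n/4,\,y_n).
\end{equation}
The functions $s(t):=\ell_0+\sum d_n\sigma_n(t)$ and $\phi(t):=\sum\phi_n\psi_n(t)$ are of class $C^\infty$. We take the load corresponding to $\sqrt{1+\phi(t)}\,w^{s(t)}$. It is $(3,\delta)$-admissible for small $d$, and
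\[
\partial_\ell e(t,\ell)=k(\ell)\big[1-(1+\phi(t))R_{s(t)}(\ell)\big].
\]

\step{Step 3 (the discrete tips).} If $\phi(t)=0$, then $e(t,\cdot)$ is strictly increasing, and the tip in \eqref{red} does not move.

If $\phi(t)>0$, then $t\in I_n$ for some $n$, and $s(t)=z_n$. In that case $e(t,\cdot)$ decreases on a single interval around $z_n$ and increases elsewhere. The right endpoint $r(t)\in(z_n,y_n]$ of this interval is an increasing function of $\phi(t)$, and $r(t_n^*)=y_n$. So the tip either stays where it is or advances to $r(t)$.

It follows that the tip is at most $x_n$ before $I_n$, at most $y_n$ during $I_n$, and at most $s(t)$ at times $t\in Z$. Hence Corollary \ref{cor:red} applies. Let $\ell(\cdot)$ be any limit of the scheme.

\step{Step 4 (identification of the limit).} We show by induction on $n$ that $\ell(t_n^*)=y_n$. Assume this for all indices smaller than $n$. Then at the beginning of $I_n$ we have
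\[
\ell\ge x_n-\sum_{m>n}d_m>x_n-d_n/4 .
\]
By \eqref{peak} and the minimality of $\ell(t_n^*)$, it follows that $\ell(t_n^*)\ge y_n$. Equality holds by Step 3.

As a consequence, $\ell=s$ on $Z$. In particular, $\ell=x_n$ at the beginning of $I_n$.

On the middle third of $I_n$, consider $\Delta(t):=\min_{[z_n,\ell_*]}e(t,\cdot)-e(t,x_n)$. It is a continuous, strictly decreasing function of $\phi(t)$. It is positive when $\phi(t)=0$ and negative at $t_n^*$. So it vanishes at exactly one time $\bar t_n<t_n^*$.

Fix $t'<\bar t_n$. Up to time $t'$, the function $\Delta$ is bounded below by a positive constant. The discrete tips enter $I_n$ at positions converging to $x_n$, so for fine partitions they do not move before $t'$. For $\bar t_n<t\le t_n^*$ we have $x_n\le\ell(t)\le r(t)$, and $r(t)$ is the only minimum point of $e(t,\cdot)$ on this interval. Thus, on $I_n$,
\[
\ell(t)=x_n\ \text{ for }t<\bar t_n,\qquad\ell(t)=r(t)\ \text{ for }\bar t_n<t\le t_n^*,\qquad\ell(t)=y_n\ \text{ for }t\ge t_n^* .
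\]
Since $r(\bar t_n)>z_n>x_n$, the function $\ell$ has exactly one jump in $I_n$. It is continuous at the points of $Z$, because $\ell=s$ on $Z$ and $|\ell-s|\le d_n$ on $I_n$.

This description does not depend on the subsequence. So the scheme selects the left-continuous version of $f\circ\ell$. \qed

\section{Regularity of the corrected minimizers}\label{s:6}
We now prove Proposition \ref{p:reg}. We mostly drop the index $n$, and all statements hold for large $n$. Constants may depend on $M$ and $r_0$, but not on $n$. Let $q:=-r_0$ be the endpoint of $H$, and let $K\subset\overline B$ be the support of $\HH\llcorner(J_u^w\setminus H)$. By Lemma \ref{l:conv}, this measure converges to $\HH\llcorner[q,0]$. Fix a small $\eta>0$.

We first show that $K$ converges to $[q,0]$. We then analyze it near the two ends of this segment.

\step{Step 1 (almost minimality).} For a closed disc $\overline B_t(x)\subset B$, write $\len(v):=\HH(J_v\cap\overline B_t(x)\setminus H)$. Replacing $u$ by $0$ in the disc, and using $1/2\le\Psi'\le C$, we get
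\[
\int_{B_t(x)}|\nabla u|^2+\len(u)\le Ct .
\]
Let $\chi(x)^2:=\Psi'(\calK(\Gamma_n))\,k(|x|)$. The function $\chi$ is uniformly Lipschitz and tends uniformly to $1$. We claim that every $v$ equal to $u$ outside $B_t(x)$ satisfies
\begin{equation}\label{am}
\int_{B_t(x)}|\nabla u|^2+\chi(x)^2\len(u)\le\int_{B_t(x)}|\nabla v|^2+\chi(x)^2\len(v)+Ct^2 .
\end{equation}
Indeed, we may assume that $\len(v)\le Ct$. Then the quadratic term of $\Psi$ and the oscillation of $k$ both contribute $O(t^2)$.

Multiplying a bounded function of energy at most $Ct$ by $\chi(x)/\chi$, or by its reciprocal, changes its Dirichlet integral on $B_t(x)$ by at most $Ct^{3/2}$. Hence $\tilde u:=u/\chi$ satisfies the inequality defining a $\Lambda$-almost minimizer, with jumps on $H$ not counted. Here $\Lambda$ does not depend on $n$. In particular, $\tilde u$ is a $\Lambda$-almost minimizer in $B\setminus H$.

Near a point of $H\cap B$ other than $q$, reflect the upper (or lower) half of $\tilde u$ evenly across $H$. The result is a $C\Lambda$-almost minimizer. To see this, enclose the given ball in one centred on $H$, and use each half of a competitor as a competitor for $\tilde u$. By (R1), there is $c_1>0$ such that
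\begin{equation}\label{dens}
\HH(K\cap B_t(x))\ge c_1t\qquad\text{for }x\in K\cap B,\quad t\le c_1\min\{|x-q|,1-|x|\} .
\end{equation}
Moreover, in $B$ the set $K$ coincides with $J_u\setminus H$ up to a null set. The function $u$ is harmonic in $B\setminus(K\cup H)$, with homogeneous Neumann conditions on $K\cup H$.

\step{Step 2 (no cracks near $\partial B$).} By \eqref{dens}, $K$ eventually avoids every compact subset of $B\setminus[q,0]$. Let $A:=\{3/4<|x|<1\}\setminus H$. Let $\bar u$ be the harmonic function in $A$ that equals $u$ on the inner circle, equals $w$ on the outer circle, and satisfies Neumann conditions on $H$. By even reflection across $H$, the inner data converge smoothly, and $\bar u\to v_0$ in $C^1$ up to the boundary of $A$. Thus
\[
|u|,\,|\bar u|\le0.8,\qquad|\nabla\bar u|\le0.47\qquad\text{in }A .
\]

We use the calibration of harmonic functions from \cite{ABD03}. With $b:=0.85$, put
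\[
\psi(s,v):=\min\Big\{\frac{b-s}{b-v},\frac{b+s}{b+v}\Big\},\qquad
V:=2\Big(\int_{\bar u}^{u}\psi(s,\bar u)\dd s\Big)\nabla\bar u .
\]
Writing $\psi=\psi(u,\bar u)$, the absolutely continuous part of $\mathrm{div}\,V$ is
\[
2\psi\,\nabla u\cdot\nabla\bar u-(1+\psi^2)|\nabla\bar u|^2\le|\nabla u|^2-|\nabla\bar u|^2 .
\]
The jumps of $V$, and its trace on $\partial B$, are at most $2b|\nabla\bar u|\le0.8$ in modulus. The field $V$ vanishes where $u=\bar u$, and it is tangent to $H$. By the divergence theorem,
\[
\int_A|\nabla\bar u|^2\le\int_A|\nabla u|^2+0.8\,\mathcal L,\qquad\mathcal L:=\HH(J_u^w\cap\overline A\setminus H).
\]
Since $\mathcal L\to0$, replacing $u$ by $\bar u$ in $A$ lowers the second term of $\calF_n$ by $(1-o(1))\mathcal L$. Minimality forces $\mathcal L=0$. Therefore $K\to[q,0]$ in the Hausdorff distance.

\step{Step 3 (the tip).} We adapt the blow-up argument of \cite{BD01,Dav05}. Fix $\delta\ll\eta$. Then fix $\rho_0\le r_0/2$ with $\Lambda\rho_0^{1/2}\le\delta$, and put $\rho_j:=2^{-j}\rho_0$. A \emph{chain} is a sequence of points $x_0=0,x_1,\dots,x_J$ such that $|x_{j+1}-x_j|\le4\delta\rho_j$ and $K$ is $\delta$-close in $B_{\rho_j}(x_j)$ to a half-line with origin $x_j$.

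Apply Lemma \ref{l:flat} in discs of radius $\rho_j/8$ centred on the $j$-th half-line. In the annulus $\rho_j/5\le|x-x_j|\le\rho_j/2$, it shows that $K$ is a single arc whose tangent makes an angle at most $C\eta$ with the radial direction. These annuli overlap, and $|x_J-x_j|\le8\delta\rho_j$. So the same description holds in
\begin{equation}\label{annulus}
\{x:\ \rho_J/4\le|x-x_J|\le\rho_0/3\},
\end{equation}
with the radial direction taken from $x_J$.

By Step 2 there are $J_n\to\infty$ such that $x_0=\dots=x_{J_n}=0$ is a chain. We claim that, for large $n$, it can be continued indefinitely. Otherwise, along a subsequence, continue it until it stops at some $J\ge J_n$. Consider the functions $\rho_J^{-1/2}\tilde u(x_J+\rho_J\,\cdot)$. By (R3), their singular sets converge, along a subsequence, to the singular set $K_\infty$ of a global minimizer.

By \eqref{annulus}, $K_\infty$ is a single unbounded arc outside a disc. By (R4), it is a half-line. In $B$ it is $\delta$-close to a half-line from $0$, so its endpoint $y$ satisfies $|y|\le3\delta$. Then $x_{J+1}:=x_J+\rho_Jy$ continues the chain for large $n$, a contradiction.

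Let $p_n:=\lim_jx_j$. Then $p_n\to0$. In $B_{\rho_0/3}(p_n)$ the set $K$ is a single arc ending at $p_n$, whose tangent makes an angle at most $C\eta$ with the radial direction.

\step{Step 4 (the junction with $H$).} Near $q$ the function $\tilde u$ is not an almost minimizer, because jumps on $H$ are free. We argue directly, combining Bonnet's monotonicity argument \cite{Bon96} with a comparison of lengths.

In this step, discs and polar coordinates are centred at $q$. Put $D(t):=\int_{B_t}|\nabla u|^2$, and let $\pm2m$ be the two traces of $v_0$ at $q$, with $m>0$. Let $s_0>0$ be small, to be fixed independently of $n$, and let $s_j:=2^{-j}s_0$. The constants below do not depend on $s_0$ or $j$. Since $\nabla v_0$ is bounded near $q$, we have $D(2s_0)\le Cs_0^2$ for large $n$. We prove by induction on $j\ge1$ the following statement.
\begin{itemize}
\item[$(\mathrm P_j)$] For $s_j\le t\le2s_0$, the circle $\partial B_t$ meets $K$ in a single point $P(t)=q+te^{i\vartheta(t)}$, and $|\vartheta|+t|\vartheta'|\le\eta$. For $s_j\le t\le s_0$, we have $u\ge m$ on the upper arc of $\partial B_t\setminus(K\cup H)$, and $u\le-m$ on the lower arc.
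\end{itemize}

We shall use the following fact. Suppose that $K$ is such a graph for $s/4\le t\le2s$. Then, on each of its two sides,
\begin{equation}\label{osc}
\operatorname*{osc}_{s/2\le|x-q|\le s}u\le C\sqrt{D(2s)} .
\end{equation}
This is the local boundedness estimate for the Neumann problem, after a uniformly bi-Lipschitz flattening of the graph.

For large $n$, Step 2 and Lemma \ref{l:flat} give the graph property for $s_0/4\le t\le2s_0$. Then \eqref{osc} and the convergence $u\to v_0$ give $|u\mp2m|\le Cs_0$ on the two sides, for $s_1\le t\le s_0$. So $(\mathrm P_1)$ holds. Assume now $(\mathrm P_j)$.

\smallskip\noindent\emph{(a) The two sides are almost separated.} Let $t\in[s_j,s_0]$ and $I:=\int_{B_t\cap\{|u|<m\}}|\nabla u|^2$. By the coarea formula there is $c\in(-m,m)$ such that the level set $\Sigma:=\{u=c\}\cap B_t\setminus(K\cup H)$ satisfies $\HH(\Sigma)\le Ct\sqrt I$.

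In $B_t$, replace $u$ by $\max\{u,m\}$ where $u>c$, and by $\min\{u,-m\}$ elsewhere. This preserves the trace on $\partial B_t$ and creates new jumps only on $\Sigma$. So \eqref{am} gives $I\le Ct\sqrt I+Ct^2$, whence
\begin{equation}\label{sep}
I+\HH(\Sigma)\le Ct^2 .
\end{equation}

\smallskip\noindent\emph{(b) Decay of the energy.} If $\zeta$ is a Lipschitz function, the Euler--Lagrange equation gives
\[
\int_{B_t}\nabla u\cdot\nabla\zeta(u)=\int_{\partial B_t}\zeta(u)\,\partial_ru\qquad\text{for a.e.\ }t .
\]
With $\zeta=1$, we see that the fluxes of $\nabla u$ through the two arcs are opposite. With $\zeta$ the truncation at $\pm m$, we see that they equal $\pm I/(2m)$, which is $O(t^2)$.

Now take $\zeta(u)=u$ and subtract from $u$ its mean $\bar u^\pm$ on each arc. The arcs have length at most $(\pi+\eta)t$, so Wirtinger's inequality yields
\[
D(t)\le\frac{\pi+\eta}{2\pi}\,tD'(t)+Ct^2\le\frac23\,tD'(t)+Ct^2 .
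\]
Hence $(t^{-3/2}D)'\ge-Ct^{-1/2}$, and therefore
\begin{equation}\label{decay}
D(t)\le Ct^{3/2}\qquad\text{for }s_j\le t\le2s_0 .
\end{equation}

\smallskip\noindent\emph{(c) Flatness.} For $1\le i\le j$, use \eqref{decay} to pick $t=t_i\in(\frac32s_i,2s_i)$ with $\int_{\partial B_t}|\nabla u|^2\le Ct^{1/2}$. The segment $[q,P(t)]$ and $H$ divide $B_t$ into two sectors. In each of them, replace $u$ by $\bar u^\pm+\frac rt\big(u(q+te^{i\theta})-\bar u^\pm\big)$. This function has Dirichlet integral at most $Ct^{3/2}$. So \eqref{am} gives
\begin{equation}\label{length}
\HH(K\cap B_t)\le t+Ct^{3/2} .
\end{equation}

The compact set $\overline B_t\cap(K\cup H\cup\Sigma)$ separates the two arcs in $\overline B_t$, since $u-c$ is continuous and nonzero on its complement. It meets $\partial B_t$ only at $P(t)$ and $q-t$. So these two points lie in the same component of the set. That component has finite length and is therefore arcwise connected. It follows that $K\cup\Sigma$ contains, up to an endpoint, a simple arc $\gamma$ from $P(t)$ to $H$.

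Since $\mathrm{dist}(P(t),H)=t$, the bounds \eqref{sep} and \eqref{length} imply
\[
t\le\HH(\gamma)\le t+Ct^{3/2},\qquad\HH(\gamma\setminus K)+\HH(K\cap B_t\setminus\gamma)\le Ct^{3/2} .
\]
By the first bound, $\gamma$ is within Hausdorff distance $Ct^{5/4}$ of $[q,P(t)]$. By the second, every point of $\gamma$ is within $Ct^{3/2}$ of $K$. By the second and \eqref{dens}, every point of $K\cap B_{4t/5}$ is within $Ct^{3/2}$ of $\gamma\cup\{q\}$.

We conclude that $K$ is $Cs_i^{1/4}$-close, in $B_{6s_i/5}$, to the half-line from $q$ through $P(t_i)$.

\smallskip\noindent\emph{(d) The next scale.} For $i<j$, the point $P(t_{i+1})$ lies in $K\cap B_{s_i}$. So (c) gives $|\vartheta(t_{i+1})-\vartheta(t_i)|\le Cs_i^{1/4}$. Summing, we get $|\vartheta(t_j)|\le|\vartheta(t_1)|+Cs_0^{1/4}$. By Step 2, $\vartheta(t_1)\to0$ as $n\to\infty$.

Hence $K$ is $Cs_0^{1/4}$-close to the half-line $[q,\infty)$ in $B_{6s_j/5}$. Apply Lemma \ref{l:flat} in discs of radius $s_j/10$, centred on this half-line at distances between $s_j/5$ and $21s_j/20$ from $q$. If $s_0$ is small enough, it extends the graph property down to $t=s_j/4$.

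Finally, we sum \eqref{osc} over $s=s_0,\dots,s_j$ and use \eqref{decay}. This gives $|u\mp2m|\le Cs_0^{3/4}\le m$ on the two sides, for $s_{j+1}\le t\le s_0$. So $(\mathrm P_{j+1})$ holds.

\step{Step 5 (conclusion).} By Step 4, $K\cap B_{2s_0}(q)$ is an arc issuing from $q$, whose tangent makes an angle at most $C\eta$ with the real axis. Between this disc and $B_{\rho_0/4}(0)$, Step 2 and Lemma \ref{l:flat} show that $K$ is a graph with slope at most $\eta$. Near $0$ it is described by Step 3.

Thus $H\cup K$ is a simple arc from $-1$ to $p_n$. Since $K\to[q,0]$ and $p_n\to0$, its tangent makes an angle at most $C\eta$ with the radial direction from $p_n$ at almost every point. Here $C$ is absolute. For small $\eta$, the crack $\Gamma_n=H\cup K$ is therefore an $\eta_0$-spiral about $p_n$. \qed

\end{document}
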